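\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\kK{{\mathcal K}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\fB{{\mathfrak B}}
\def\T{{\underline T}}
\def\X{{\underline X}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Universality for Rees algebras of plane parametrizations]{Universality of the bidegrees of the minimal equations of the Rees algebra of a rational plane parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A30; Secondary 14H50, 05B35, 11U05}

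\begin{abstract}
We show that the solvability of any system of polynomial equations with integer coefficients is equivalent to the existence of a nodal rational plane curve whose Rees algebra has minimal equations of prescribed bidegrees in a given range. The possible lists of bidegrees therefore depend on the characteristic and on the arithmetic of the ground field, and recognizing them over $\Q$ is equivalent to Hilbert's tenth problem for $\Q$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $\K$ be an infinite field, and put $R=\K[\T]=\K[T_0,T_1]$ and $S=\K[\X]=\K[X_0,X_1,X_2]$. Three forms $u_0,u_1,u_2\in R$ of degree $d$ with no common factor define a \emph{parametrization} $\phi:\P^1\to\P^2$, which is called \emph{proper} if it is birational onto its image. The Rees algebra of the ideal $\langle u_0,u_1,u_2\rangle$ is $\K[\T,\X]/\kK$, where
$$\kK=\ker\big(\K[\T,\X]\to R[Z],\quad X_i\mapsto u_iZ\big).$$
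This prime ideal is bigraded, and $\kK_{i,j}$ will be its piece of $\T$-degree $i$ and $\X$-degree $j$. The $R$-module $\kK_{*,1}$ is free, with a basis in $\T$-degrees $\mu\le d-\mu$. We call $\mu$ the \emph{class} of $\phi$. We write $\cB(\kK)$ for the multiset of bidegrees of a minimal set of generators of $\kK$.

The elements of $\kK$ are the moving curves used for implicitization in Geometric Design \cite{SC95,CSC98,cox08}, and much work has gone into finding its generators. They are known for $\mu=1$ \cite{CHW08,HSV08,bus09}. For $\mu=2$, Cortadellas and D'Andrea \cite{CD14}, completing work of Bus\'e \cite{bus09}, proved that $\cB(\kK)$ takes at most two values in each degree, distinguished by the singularities of the curve; see also \cite{KPU17}. Monomial parametrizations are treated in \cite{CD15}. For arbitrary $\mu$, Madsen \cite{mad15} found the generators of $\T$-degree at least $\mu$; see also \cite{CCD20}. In all these cases the bidegrees are given by an explicit rule in which the field plays no role. The last section of \cite{CD14} asks what happens for $\mu\ge3$, and D'Andrea posed the general problem of describing \emph{all} the possible values of $\cB(\kK)$ \cite[Problem 2]{dan15}.

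In this paper we prove that D'Andrea's problem contains the problem of solving arbitrary polynomial equations. To each incidence pattern of lines in the plane we attach a degree $d$, a class $\mu$, a box of bidegrees and an explicit multiset $\fB$. Our main result, Theorem \ref{main}, says that $\fB$ is the part of $\cB(\kK)$ inside the box, for some parametrization over $\K$ of this degree and class, if and only if the pattern can be realized over $\K$. In that case the curve can be taken to be \emph{nodal}, that is, with ordinary double points as its only singularities. Together with the universality theorem of Mn\"ev, Sturmfels and Lafforgue \cite{mne88,stu87,laf03}, this has the following consequences.
\begin{itemize}
\item For each prime $p$, some value of $\cB(\kK)$ occurs only in characteristic $p$. For each number field $L$, some value occurs, in characteristic zero, exactly over the fields containing $L$ (Corollary \ref{fields}).
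\item Deciding whether a multiset is a value of $\cB(\kK)$ over $\Q$ is equivalent to Hilbert's tenth problem for $\Q$ (Corollary \ref{h10}). By the negative solution of the latter in the recent preprint \cite{oai26}, no algorithm does it.
\item The loci on which $\cB(\kK)$ is constant can dominate any variety defined over $\Q$ (Corollary \ref{dominate}).
\item Among nodal curves with the same $d$ and $\mu$, the number of values of $\cB(\kK)$ is not bounded by a polynomial in $d$ (Corollary \ref{count}).
\end{itemize}
In particular, the degree, the class and the singularities, which determine $\cB(\kK)$ for $\mu\le2$, are very far from determining it in general.

Universality of this kind is familiar for moduli spaces \cite{vak06}, including Hilbert function strata and Hilbert schemes of points \cite{erm12,jel20}. Two features make the present situation different. The objects are just triples of binary forms, and the curves obtained have no multiple points other than nodes. Moreover, only the degrees of generators are prescribed, so all the relations among the generators have to be deduced from them.

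\smallskip
Section \ref{prelim} collects three preliminary facts, among them an upper bound for $\dim\kK_{\mu-1,j}$. In Section \ref{lines} we attach an ideal to a weighted arrangement of lines, and recover the incidences from the bidegrees of its generators. In Section \ref{rigid} we show that generators in the bidegrees $\fB$ leave so little room under the upper bound that $\kK$ must contain a copy of such an ideal. The nodal curves are constructed in Section \ref{nodal}. The main theorem and its corollaries are in Section \ref{univ}, and Section \ref{final} discusses what remains open.

\bigskip
\section{Preliminaries on Rees algebras and bundles on the line}\label{prelim}
A bihomogeneous form is \emph{primitive} if its coefficients in $R$ have no common factor. A \emph{moving line} is a form of $\X$-degree one. The word ``locally'' means: in $\cO_\xi[\X]$ for each closed point $\xi\in\P^1$, after dehomogenizing in a chart containing $\xi$. The function field of $\P^1$ is $\K(t)$. Unions of multisets are written $\sqcup$, and $\cB+(i,j)$ is the translate of $\cB$ by $(i,j)$.

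Let $N$ be a finitely generated bigraded $\K[\T,\X]$-module which is free over $R$. An example is $\kK$, since $\kK_{*,j}$ is the kernel of a map of free $R$-modules. Each $N_{*,j}$ defines a vector bundle $\tilde N_j=\bigoplus_k\cO(-i_k)$ on $\P^1$, with $N_{i,j}=H^0(\tilde N_j(i))$. We call the $i_k$ the \emph{exponents} of $\tilde N_j$. If none of them exceeds $\mu$, then
\begin{equation}\label{deficit}
h^0(\tilde N_j(\mu-1))=\chi(\tilde N_j(\mu-1))=\sum_k(\mu-i_k).
\end{equation}
Put $\bar N=N/\langle T_0,T_1\rangle N$. The multiplicity of $i$ as an exponent of $\tilde N_j$ is $\dim\bar N_{i,j}$, and the multiplicity of $(i,j)$ in $\cB(N)$ is $\dim\bar N_{i,j}/S_1\bar N_{i,j-1}$. Hence the exponents of $\tilde N_j$ consist of the $\T$-degrees of the minimal generators of $\X$-degree $j$, and of further numbers, each equal to the $\T$-degree of a minimal generator of smaller $\X$-degree.

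\begin{lemma}\label{split}
Let $N'\to N\to N''$ be maps of such modules, inducing exact sequences $0\to\tilde N'_j\to\tilde N_j\to\tilde N''_j\to0$. Suppose that all exponents of the $\tilde N'_j$ are $<i_0$ and all exponents of the $\tilde N''_j$ are $\ge i_0$. Then the $S$-module $\bar N_{i,*}$ is $\bar N'_{i,*}$ for $i<i_0$, and $\bar N''_{i,*}$ for $i\ge i_0$. In particular $\cB(N)=\cB(N')\sqcup\cB(N'')$.
\end{lemma}
\begin{proof}
We have $H^0(\tilde N''_j(i))=0$ for $i<i_0$, and $H^1(\tilde N'_j(i))=0$ for $i\ge i_0$. So $0\to N'\to N\to N''\to0$ is exact. It splits over $R$, hence stays exact modulo $\langle T_0,T_1\rangle$.
\end{proof}

The next bound comes from the description of $\kK_{\mu-1,*}$ on the scroll defined by the first syzygy, for which see \cite{mad15} and \cite{KPU17,CCD20}.

\begin{proposition}\label{budget}
Suppose that $\phi$ has class $\mu\ge1$ and degree $d\ge(n+1)\mu$, with $n\ge1$. Then $\kK_{\mu-1,j}=0$ for $j\le n$, and
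$$\dim\kK_{\mu-1,n+r}\le\mu\binom{r+1}2\qquad(r\ge1).$$
\end{proposition}
\begin{proof}
Let $P$ be the element of $\T$-degree $\mu$ of a basis of $\kK_{*,1}$. The cokernel of $P:\cO(-\mu)\to S_1\otimes\cO$ is a bundle $\cE=\cO(\mu_1)\oplus\cO(\mu-\mu_1)$ with $0\le\mu_1\le\mu$, and $\phi$ gives a surjection $\cE\to\cO(d)$ with kernel $\cO(\mu-d)$. No nonzero multiple of $P$ has $\T$-degree $\mu-1$. Hence $\kK_{\mu-1,j}$ embeds in the space of sections of
$$\ker\big(\Sym^j\cE\to\cO(dj)\big)(\mu-1)=(\Sym^{j-1}\cE)(2\mu-d-1),$$
whose dimension is
$$\sum_{k=0}^{j-1}\max\{0,\;k(\mu-\mu_1)+(j-1-k)\mu_1+2\mu-d\}.$$
This is a convex function of $\mu_1\in[0,\mu]$ with the same value at both ends. It is therefore at most $\mu\sum_{k=0}^{j-1}\max\{0,k+1-n\}$.
\end{proof}

The last fact we need is an instance of the classification of spaces of matrices of rank two \cite{EH88}. We include a direct proof.

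\begin{lemma}\label{four}
Let $L$ be a field and $n\ge3$. Let $V\subset L[\X]_{n+1}$ be a four-dimensional space of forms with no common factor, such that $\dim L[\X]_1V\le9$. Then $V\supset H\cdot L[\X]_1$ for some nonzero form $H$ of degree $n$.
\end{lemma}
\begin{proof}
There are three $L$-independent linear syzygies $\sigma_1,\sigma_2,\sigma_3\in V\otimes L[\X]_1$. As there is no nonzero constant syzygy, no two of them are proportional over $L(\X)$. If the three were independent over $L(\X)$, their vector of $3\times3$ minors would be a polynomial multiple of a basis of $V$, which is impossible because $n+1>3$. So they span a plane $\Pi$ over $L(\X)$, all of whose vectors are syzygies.

Write $\sigma_i\wedge\sigma_j=q_{ij}\omega$, where the coordinates of $\omega$ have no common factor. The relation $q_{23}\sigma_1-q_{13}\sigma_2+q_{12}\sigma_3=0$ shows that the $q_{ij}$ are not constants, so $\deg\omega\le1$. The Pl\"ucker relation holds identically for $\omega$. Thus the nonzero coefficients of $\omega$ in $\bigwedge^2V$ define planes in $V$, any two of which meet nontrivially. A nonzero vector common to all of them would be a constant element of $\Pi$. So there are three such planes, with no common line, inside a three-dimensional subspace. In a suitable basis $f_0,f_1,f_2$ of that subspace, $\omega$ is proportional to
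$$X_0\,f_1\wedge f_2+X_1\,f_2\wedge f_0+X_2\,f_0\wedge f_1.$$
Then $f_j\otimes X_i-f_i\otimes X_j\in\Pi$, so $X_if_j=X_jf_i$ and $f_i=HX_i$.
\end{proof}

\bigskip
\section{Moving lines modulo a binary form}\label{lines}
\subsection{Residuation}
Let $S'$ be $S$, or its quotient by one or two independent linear forms. For a nonzero form $\gamma\in R$ and a primitive moving line $\Lambda\in R\otimes S'$, set
$$J(\gamma,\Lambda)=\langle\gamma,\Lambda\rangle:\langle T_0,T_1\rangle^\infty\ \subset\ R\otimes S'.$$
This ideal consists of the forms lying locally in $\langle\gamma,\Lambda\rangle$, and it is free over $R$. Since $\gamma S'_j\otimes\cO(-\deg\gamma)\subset\tilde J_j\subset S'_j\otimes\cO$, all its exponents are between $0$ and $\deg\gamma$. We abbreviate $\cB(\gamma,\Lambda)=\cB(J(\gamma,\Lambda))$. If $\gamma$ is constant, this is $\{(0,0)\}$. If $\gamma$ is not constant and $S'$ has one variable, it is $\{(\deg\gamma,0),(0,1)\}$.

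Suppose that $S'$ has at least two variables, and let $0\ne\ell\in S'_1$. Write the image of $\Lambda$ in $R\otimes S'/\langle\ell\rangle$ as $\sigma\Lambda_\ell$, with $\sigma\in R$ and $\Lambda_\ell$ primitive. If this image is zero, take $\sigma=0$ and fix any primitive $\Lambda_\ell$. We say that \emph{residuation by $\ell$} factors $\gamma$ as
$$\gamma=g\gamma',\qquad g=\gcd(\gamma,\sigma).$$
Note that $\Lambda_\ell$ does not depend on $\gamma$, and that locally $\Lambda$ is a unit times $\ell$ modulo $g$. The next lemma rests on the usual residual exact sequence, as in \cite{hir85}.

\begin{lemma}\label{resid}
If $\deg g>\deg\gamma'$, then Lemma \ref{split} applies, with $i_0=\deg g$, to
$$J(\gamma',\Lambda)(0,-1)\xrightarrow{\ \ell\ }J(\gamma,\Lambda)\longrightarrow J(\gamma',\Lambda_\ell)(-\deg g,0).$$
Hence $\cB(\gamma,\Lambda)=\big(\cB(\gamma',\Lambda)+(0,1)\big)\sqcup\big(\cB(\gamma',\Lambda_\ell)+(\deg g,0)\big)$.
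\end{lemma}
\begin{proof}
Locally, the quotient by $\Lambda$ is a polynomial ring over $\cO_\xi$ in which $\ell$ has content $\sigma$. By Gauss's lemma, $\langle\gamma,\Lambda\rangle:\ell=\langle\gamma',\Lambda\rangle$. The image of $\langle\gamma,\Lambda\rangle$ modulo $\ell$ is $\langle\gamma,\sigma\Lambda_\ell\rangle=g\langle\gamma',\Lambda_\ell\rangle$, because $\sigma/g$ is prime to $\gamma'$. This gives the exact sequences of bundles, for any value of $\deg g$. The exponents are at most $\deg\gamma'$ on the left, and at least $\deg g$ on the right.
\end{proof}

\begin{lemma}\label{find}
Suppose that $J(\gamma,\Lambda)$ contains a nonzero form $F$ of bidegree $(0,k)$ with $1\le k\le n$. Let $c'$ be the least $\T$-degree of a nonzero moving line in $J(\gamma,\Lambda)$, and assume $(n+1)c'<\deg\gamma$. Then residuation by some $\ell$ gives $\deg\gamma'=c'$.
\end{lemma}
\begin{proof}
Write a moving line of $\T$-degree $c'$ in the ideal as $\eta\lambda$, with $\eta\in R$ and $\lambda$ primitive. Put $\delta=\gamma/\gcd(\gamma,\eta)$, so that $\deg\delta>nc'$. Locally $\lambda\in\langle\delta,\Lambda\rangle$. As $\lambda$ is primitive, we get $\langle\delta,\lambda\rangle=\langle\delta,\Lambda\rangle\ni F$ locally.

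The bundle $\cE=(S'_1\otimes\cO)/\lambda$ is globally generated of degree at most $c'$, so the line summands of $\Sym^k\cE$ have degree at most $nc'$. The section of $\Sym^k\cE$ given by $F$ vanishes on the divisor of $\delta$, hence is zero. Thus $\lambda$ divides $F$, and so $\lambda=\ell$ does not involve $\T$. Finally, $J(\gamma,\Lambda):\ell$ is $R\gamma'$ in $\X$-degree zero, and the minimality of $c'$ gives $\deg\gamma'=c'$.
\end{proof}

\subsection{Weighted arrangements}
By a \emph{pattern} we mean a simple matroid of rank three. A \emph{realization} of it over $\K$ is a family of distinct lines of $\P^2_\K$, indexed by its elements, in which three lines are concurrent exactly when their indices form a dependent triple. We use the same letter for a line and for its equation.

Consider a pattern on $\{1,\dots,n\}$. For each $a$, the set $\{1,\dots,a-1\}$ is partitioned into \emph{$a$-blocks}: two elements $b\ne b'$ are in the same block if $\{a,b,b'\}$ is dependent. Let $\nu_a$ be the number of $a$-blocks. In a realization, they correspond to the points cut on the $a$-th line by the previous ones. Choose integer weights $w_1,\dots,w_n$ with
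\begin{equation}\label{weights}
w_a>nW_{a-1},\qquad\text{where }W_a=w_1+\dots+w_a,\quad W_0=0,
\end{equation}
and put $c=W_n$. The weight $w(A)$ of a subset $A$ is the sum of the weights of its elements.

Fix $a$. Let $v^a=(v_1>\dots>v_\nu)$, with $\nu=\nu_a$, be the weights of the $a$-blocks, and put $V_k=v_{k+1}+\dots+v_\nu$. Then $V_0=W_{a-1}$, and \eqref{weights} gives $v_k>nV_k$. Define
\begin{gather*}
\cB(v^a)=\{(V_k,k):0\le k\le\nu\}\sqcup\{(v_k,k):1\le k\le\nu-1\},\\
\boxed{\cB_0=\{(0,0)\},\qquad\cB_a=\big(\cB_{a-1}+(0,1)\big)\sqcup\big(\cB(v^a)+(w_a,0)\big).}
\end{gather*}
The elements of $\cB_a$ have $\X$-degree at most $a$ and $\T$-degree at most $W_a$.

\begin{proposition}\label{direct}
Let $\ell_1,\dots,\ell_n$ be a realization of the pattern. Let $g_1,\dots,g_n\in R$ be pairwise coprime of degrees $w_1,\dots,w_n$, and let $\Lambda$ be a primitive moving line which is locally a unit times $\ell_a$ modulo $g_a$, for every $a$. Then $\cB(g_1\cdots g_n,\Lambda)=\cB_n$.
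\end{proposition}
\begin{proof}
Put $\gamma_a=g_1\cdots g_a$. Residuation by $\ell_a$ factors $\gamma_a$ as $g_a\gamma_{a-1}$. By Lemma \ref{resid} it is enough to show that $\cB(\gamma_{a-1},\Lambda_{\ell_a})=\cB(v^a)$. For $b<a$, the form $\Lambda_{\ell_a}$ is, modulo $g_b$, a unit times the equation of the point $\ell_a\cap\ell_b$ of $\ell_a$. Residuate by the equations of these points, in decreasing order of the weights of their blocks. The $k$-th step removes a factor of degree $v_k$ and leaves one of degree $V_k$. By Lemma \ref{resid} it contributes $(V_{k-1},k-1)$, and also $(v_k,k)$ if $k<\nu$. The unit ideal left at the end contributes $(0,\nu)$.
\end{proof}

\begin{example}
Take three lines with weights $1,4,16$. If they form a triangle, the bidegrees are
$$(0,3),\ (1,2),\ (4,2),\ (5,1),\ (16,2),\ (17,1),\ (20,1),\ (21,0).$$
The same computation for three concurrent lines gives
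$$(0,3),\ (1,2),\ (4,2),\ (5,1),\ (16,1),\ (21,0).$$
\end{example}

For a converse we must allow $\gamma$ to have multiple roots, and then successive residuations may use the same line twice. The following enlargement of a pattern will rule this out for the lines that matter.

Let $\cA$ be a pattern on $\{1,\dots,m\}$. For each $k\le m$ adjoin a set $E_k$ of $km$ new elements, and declare dependent all the triples in $E_k\cup\{k\}$. This gives a pattern $\cA^+$ with $n=m+m^2(m+1)/2$ elements. We number the new elements first, so that the element $k$ of $\cA$ becomes $n-m+k$. The indices $a>n-m$ will be called \emph{heavy}. Every realization of $\cA$ over $\K$ extends to one of $\cA^+$: take $km$ general lines through a general point of the $k$-th line. Moreover
$$\nu_{n-m+k}=(n-m)-km+1+\nu'_k,$$
where $\nu'_k\le k-1$ is the number of $k$-blocks of $\cA$. Therefore
\begin{equation}\label{decr}
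\nu_{n-m+1}>\nu_{n-m+2}>\dots>\nu_n\ge3.
\end{equation}
From now on, $\cB_n$ is the multiset attached to $\cA^+$.

\begin{theorem}\label{converse}
Let $J=J(\gamma,\Lambda)\subset\K[\T,\X]$ with $\deg\gamma=c$, and suppose that $\cB(J)$ agrees with $\cB_n$ in $\X$-degrees $\le n$. Then:
\begin{enumerate}
\item the Hilbert function of $J$ depends only on $\cA$ and the weights;
\item for each $a$ there is a unique line $\ell_a$ such that $\ell_a\,\bar J_{w_a,n-1}=0$;
\item the lines $\ell_a$ with $a$ heavy form a realization of $\cA$ over $\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\gamma_n=\gamma$. Suppose that $a\ge1$, that $\deg\gamma_a=W_a$, and that $\cB(\gamma_a,\Lambda)$ agrees with $\cB_a$ in $\X$-degrees $\le a$. The multiset $\cB_a$ contains $(0,a)$, and its least $\T$-degree in $\X$-degrees $\le1$ is $W_{a-1}$. By \eqref{weights} and Lemma \ref{find}, residuation by some $\ell_a$ gives $\gamma_a=g_a\gamma_{a-1}$ with $\deg g_a=w_a$. Apply Lemma \ref{resid}, and compare separately the $\T$-degrees $<w_a$ and $\ge w_a$. We find that $\cB(\gamma_{a-1},\Lambda)$ agrees with $\cB_{a-1}$ in $\X$-degrees $\le a-1$, so the process continues. We also find that
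$$J^a:=J(\gamma_{a-1},\Lambda_{\ell_a})\subset R\otimes S/\langle\ell_a\rangle$$
has the bidegrees $\cB(v^a)$ in $\X$-degrees $\le a$.

The same argument applies to $J^a$. Indeed $\nu_a<a$, the multiset $\cB(v^a)$ contains $(0,\nu_a)$, and for $\nu_a\ge1$ its least $\T$-degree in $\X$-degrees $\le1$ is $V_1$, while its elements of $\T$-degree $<v_1$ form $\cB(v_2,\dots,v_{\nu_a})+(0,1)$. We obtain points $z_1,\dots,z_{\nu_a}$ of $\ell_a$, not necessarily distinct, such that the forms
\begin{equation}\label{chain}
\delta_0=\gamma_{a-1},\qquad\delta_k=\delta_{k-1}/\gcd\big(\delta_{k-1},\Lambda_{\ell_a}(z_k)\big)
\end{equation}
have degrees $V_k$. Here $\Lambda_{\ell_a}(z)\in R$ is the result of substituting $z$ for $\X$.

These residuations reduce $J$ to unit ideals and ideals in one variable, all with known degrees. This proves (1). They also show that $\bar J_{w_a,*}\cong J^a_{0,*}(a-n)$. Now $J^a_{0,*}$ is an ideal of the domain $S/\langle\ell_a\rangle$ with initial degree $\nu_a\le a-1$, and (2) follows.

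Suppose that $\ell_a$ and $\ell_b$ are the same line, with $b<a$. As $\gamma_{b-1}$ divides $\gamma_{a-1}$, we have $J^a\subset J^b$. Comparing initial degrees in $\T$-degree zero gives $\nu_b\le\nu_a$. By \eqref{decr}, the heavy lines are pairwise distinct. Hence the $g_a$ with $a$ heavy are pairwise coprime.

Fix a heavy index $a$ and a point $z\in\ell_a$ for which the set
$$A_z=\{b\text{ heavy}:\ b<a,\ z\in\ell_b\}$$
is not empty. We compute $\rho=\deg\gcd(\gamma_{a-1},\Lambda_{\ell_a}(z))$ in two ways. For $b<a$ heavy, $\Lambda_{\ell_a}(z)$ is locally a unit times $\ell_b(z)$ modulo $g_b$, since $\ell_a\ne\ell_b$. So $g_b$ divides $\Lambda_{\ell_a}(z)$ if $b\in A_z$, and is prime to it otherwise. Thus
\begin{equation}\label{mass}
w(A_z)\le\rho\le w(A_z)+W_{n-m}.
\end{equation}
On the other hand $\Lambda_{\ell_a}$ is primitive, so its values at two different points of $\ell_a$ are coprime. As $\rho>0$ and $\delta_{\nu_a}$ is constant, \eqref{chain} shows that $z$ is one of the $z_k$, and that $\rho=v_k$ for the first such $k$. So $\rho$ is the weight of an $a$-block. By \eqref{weights}, the weights of two different sets of heavy indices differ by more than $W_{n-m}$. We conclude from \eqref{mass} that $A_z$ is exactly the set of heavy elements of that block.

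Taking $z=\ell_a\cap\ell_b$, we see that for heavy indices $b'<b<a$, the line $\ell_{b'}$ passes through $z$ if and only if $b$ and $b'$ are in the same $a$-block. This is (3).
\end{proof}

\bigskip
\section{From bidegrees to arrangements}\label{rigid}
Keep $\cA$, $\cA^+$ and $n$ as above. Choose integers $s$, $M$ and $\mu$, and weights $w_a$ which satisfy \eqref{weights} and are \emph{multiples of $M$}, as follows:
\begin{equation}\label{numbers}
s\ge3,\quad\kappa=n+s,\quad M>\kappa\binom{n+1}2,\quad\mu\ge3c,\quad d=(n+1)\mu+s.
\end{equation}
For instance $w_a=M(n+1)^{a-1}$ will do. None of these choices involves the field. Set $\Box=\{(i,j):i\le\mu-M,\ j\le2n\}$ and
$$\boxed{\fB=\{(c+\kappa,\,n+1)\}\ \sqcup\ \Big(\big(\cB_n\setminus\{(c,0)\}\big)+(\mu-c,\,n)\Big).}$$
Apart from $(c,0)$, the elements of $\cB_n$ have positive $\X$-degree, and their $\T$-degrees are multiples of $M$ smaller than $c$. Hence $\fB\subset\Box$. Note also that $c+\kappa<\mu-c$.

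We need the first elements of $\cB_n$ explicitly. Let $v_k,V_k$ refer to $a=n$, and $v'_k,V'_k$ to $a=n-1$. By \eqref{decr}, the $\T$-degrees occurring in $\cB_n$ are
\begin{equation}\label{low}
\begin{array}{ll}
\text{in $\X$-degree 1:}&c-V_1,\quad c-v_1,\quad c-w_n,\\
\text{in $\X$-degree 2:}&w_n+V_2,\quad w_n+v_2,\quad w_{n-1}+V'_1,\quad w_{n-1}+v'_1,\quad W_{n-2}.
\end{array}
\end{equation}
Here $0<V_1<v_1<w_n$ and $V_1+v_1+w_n=c$. The five numbers in the second row add up to $2c+V_1$.

In this section $\phi$ is any parametrization of degree $d$ and class $\mu$. Let $\cL_j\subset\tilde\kK_j$ be the subsheaf generated by the elements of $\T$-degree at most $\mu-M$. It is the sum of the line summands of $\tilde\kK_j$ with exponent at most $\mu-M$. So it is a subbundle of $S_j\otimes\cO$, and $S_1\cL_j\subset\cL_{j+1}$. By Proposition \ref{budget}, $\cL_j=0$ for $j\le n$.

\subsection{Two congruent moving curves}
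Let $G\in\kK_{e,n+1}$ and $H\in\kK_{e',n}$ be coprime in $\K(t)[\X]$, with $H$ primitive. Suppose that there are a nonzero form $\gamma\in R$ and a primitive moving line $\Lambda$ such that, locally,
\begin{equation}\label{cong}
G=u\Lambda H+\gamma G^*\qquad\text{with }u\in\cO_\xi^\times,\ G^*\in\cO_\xi[\X]_{n+1}.
\end{equation}
By Gauss's lemma, the ideal $\langle H,G^*\rangle$ does not depend on the choice of $u$. Its parts of $\X$-degree $j$ define a subsheaf $\cG_j\subset\tilde\kK_j$, and $\cG_{n+r}=S_{r-1}\cG_{n+1}$ for $r\ge1$. Put $J=J(\gamma,\Lambda)$.

\begin{lemma}\label{gadget}
For $1\le r\le n$ there are exact sequences, compatible with multiplication by $S_1$,
\begin{equation}\label{seq}
0\to S_{r-1}\otimes\cO(-e)\xrightarrow{\ G\ }\cG_{n+r}\to\tilde J_r(\deg\gamma-e')\to0,
\end{equation}
and
\begin{equation}\label{chi}
\chi(\cG_{n+r}(\mu-1))=(\mu-e+\deg\gamma)\binom{r+1}2-(e'-\mu)\binom{r+2}2.
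\end{equation}
\end{lemma}
\begin{proof}
The first syzygy of $G$ and $H$ has $\X$-degree $2n+1$. So a local section of $\cG_{n+r}$ is uniquely of the form $\alpha G+\beta H$ with $\alpha,\beta\in\K(t)[\X]$. Send it to $\gamma\beta$. Then $\alpha^*G^*+\beta^*H$ goes to $\gamma\beta^*-u\Lambda\alpha^*$. The image is therefore $\langle\gamma,\Lambda\rangle_r$. As $\Lambda$ is primitive, the kernel is given by $\alpha^*=\gamma\alpha_0$ and $\beta^*=u\Lambda\alpha_0$, so it consists of the multiples of $G$. This proves \eqref{seq}. Formula \eqref{chi} follows, because $\tilde J_r$ has colength $(r+1)\deg\gamma$ in $S_r\otimes\cO$.
\end{proof}

\begin{lemma}\label{compare}
Suppose that $e=c+\kappa$, $e'=\mu$, $\deg\gamma=c$, and that $\cG_j=\cL_j$ for $n<j\le2n$. Then
\begin{equation}\label{same}
\bar\kK_{\mu-c+i,\,n+r}\cong\bar J_{i,r}\qquad(0\le i\le c-M,\ 1\le r\le n),
\end{equation}
compatibly with multiplication by $S_1$. Moreover, $\cB(\kK)\cap\Box=\fB$ if and only if $\cB(J)$ agrees with $\cB_n$ in $\X$-degrees $\le n$.
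\end{lemma}
\begin{proof}
Let $N$ be the ideal generated by the elements of $\kK$ of $\T$-degree at most $\mu-M$, taken modulo its part of $\X$-degree $>2n$. Then $\tilde N_j=\cL_j$ for $j\le2n$, and $\bar N$ is the part of $\bar\kK$ lying in $\Box$. Since $c+\kappa<\mu-c$, Lemma \ref{split} applies to \eqref{seq}. It gives \eqref{same} and
$$\cB(\kK)\cap\Box=\{(c+\kappa,n+1)\}\sqcup\big(\cB(J^+)+(\mu-c,n)\big),\qquad J^+=J_{*,\ge1}/J_{*,>n}.$$
It also shows that the exponents of $J^+$ are at most $c-M$. The module $J_{*,0}=R\gamma$ has the single exponent $c$. So the part of $\cB(J)$ in $\X$-degrees $\le n$ is $\{(c,0)\}\sqcup\cB(J^+)$.
\end{proof}

\subsection{Rigidity}
We now show that the bidegrees alone force the existence of such a pair $G,H$.

\begin{theorem}\label{rigidity}
Let $\phi$ be a parametrization over $\K$ of degree $d$ and class $\mu$, with $\cB(\kK)\cap\Box=\fB$. Then the dimensions of the $\kK_{i,j}$ with $(i,j)\in\Box$ do not depend on $\phi$. For each heavy $a$ there is a unique line $\ell_a$ such that
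\begin{equation}\label{recover}
\ell_a\,\bar\kK_{\mu-c+w_a,\,2n-1}=0,
\end{equation}
and these lines form a realization of $\cA$ over $\K$.
\end{theorem}
\begin{proof}
Let $G$ be the minimal generator of bidegree $(c+\kappa,n+1)$. It is irreducible, because $\kK$ is prime.

\smallskip
\emph{Step 1: a sharper bound.} Let $1\le r\le n$. As $\kK_{c+\kappa,n+r}=GS_{r-1}$, the exponent $c+\kappa$ occurs $\binom{r+1}2$ times in $\cL_{n+r}$. Every other exponent is a $\T$-degree occurring in $\fB$, and is congruent to $\mu$ modulo $M$. By \eqref{deficit},
$$h^0(\cL_{n+r}(\mu-1))\equiv(\mu-\kappa)\binom{r+1}2\pmod M.$$
Since $\kappa\binom{r+1}2<M$, Proposition \ref{budget} yields
\begin{equation}\label{sharp}
h^0(\cL_{n+r}(\mu-1))\le(\mu-\kappa)\binom{r+1}2.
\end{equation}

\emph{Step 2: the form $H$.} By \eqref{low}, the bundle $\cL_{n+1}$ has rank four, with exponents $c+\kappa$, $\mu-V_1$, $\mu-v_1$ and $\mu-w_n$. In particular \eqref{sharp} is an equality for $r=1$.

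Among the exponents of $\cL_{n+2}$ are $c+\kappa$, three times, and the $\T$-degrees of the five minimal generators of $\X$-degree $n+2$ in $\Box$. These eight contribute
$$3(\mu-c-\kappa)+5c-(2c+V_1)=3(\mu-\kappa)-V_1$$
to the sum \eqref{deficit}. Any further exponent is one of $\mu-V_1$, $\mu-v_1$, $\mu-w_n$, and contributes at least $V_1$. By \eqref{sharp} there is at most one of these, so $\cL_{n+2}$ has rank at most nine.

Lemma \ref{four} now applies to the generic fibre of $\cL_{n+1}$, which has no common factor because it contains $G$. We get a primitive form $H$, of some bidegree $(e',n)$, such that $HS_1\otimes\cO(-e')\subset\cL_{n+1}$. The forms $G$ and $H$ are coprime, and $H\in\kK$ because $\kK$ is prime. By Proposition \ref{budget}, $\varepsilon:=e'-\mu\ge0$.

\smallskip
\emph{Step 3: the congruence.} As $H$ is primitive, $HS_1\otimes\cO(-e')$ is a subbundle of $\cL_{n+1}$, with a line bundle as quotient. The image of $G$ is a nonzero section of a twist of this line bundle; let $\gamma\in R$ define its divisor of zeros. Locally, let $G^*$ lift a generator of the quotient. Then $G=\Lambda_\xi H+\gamma G^*$ for a linear form $\Lambda_\xi$, after multiplying $G^*$ by a unit. At a zero $\xi$ of $\gamma$, the form $\Lambda_\xi$ is primitive, because $G$ is.

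Interpolate the $\Lambda_\xi$ modulo $\gamma$ by a moving line, and divide it by its content, which is prime to $\gamma$. (If $\gamma$ is constant, take any primitive moving line.) The result $\Lambda$ satisfies \eqref{cong}, and $\cG_{n+1}=\cL_{n+1}$ by construction. Hence $\cG_{n+r}\subset\cL_{n+r}$ for all $r\ge1$.

\smallskip
\emph{Step 4: the degrees.} For $r=1$, formula \eqref{chi} reads
$$\mu-\kappa=\mu-c-\kappa+\deg\gamma-3\varepsilon,$$
so $\deg\gamma=c+3\varepsilon$. For $r=2$, formulas \eqref{chi} and \eqref{sharp} then give
$$3(\mu-\kappa)+3\varepsilon=\chi(\cG_{n+2}(\mu-1))\le h^0(\cL_{n+2}(\mu-1))\le3(\mu-\kappa).$$
Therefore $\varepsilon=0$ and $\deg\gamma=c$. Now \eqref{chi} and \eqref{sharp} show, for all $1\le r\le n$, that $\cG_{n+r}(\mu-1)$ and $\cL_{n+r}(\mu-1)$ have the same global sections. The second sheaf is globally generated, so $\cG_{n+r}=\cL_{n+r}$.

By Lemma \ref{compare}, $J(\gamma,\Lambda)$ satisfies the hypothesis of Theorem \ref{converse}. The assertions follow from that theorem, \eqref{seq} and \eqref{same}.
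\end{proof}

\bigskip
\section{From arrangements to nodal curves}\label{nodal}
Start with a realization of $\cA$ over $\K$, and extend it to a realization $\ell_1,\dots,\ell_n$ of $\cA^+$. Choose pairwise coprime forms $g_a\in R$ of degree $w_a$, not divisible by $T_0$, and put
$$\gamma=g_1\cdots g_n,\qquad\Lambda=\gamma\ell_0+\sum_{a=1}^n\frac{\gamma}{g_a}\,T_0^{w_a}\ell_a.$$
Here $\ell_0$ is a general linear form, which makes $\Lambda$ primitive. By Proposition \ref{direct}, $\cB(\gamma,\Lambda)=\cB_n$.

Choose coprime forms $p_0,p_1\in R$ of degrees $\mu-1$ and $\mu$, where $p_0$ has simple roots. Set
$$x=X_0,\qquad y=T_0X_2-T_1X_1,\qquad\boxed{P=p_1x-p_0y.}$$
For $i=0,1$, let $\Theta_i$ be the remainder of $p_i\Lambda$ modulo $\gamma$ in the chart $T_0=1$, homogenized to $\T$-degree $c+\kappa-1+i$. Then $\Theta=\Theta_1x-\Theta_0y$ is congruent to $\Lambda P$ modulo $\gamma$ in this chart, and $D=(p_0\Theta_1-p_1\Theta_0)/\gamma$ is a moving line of $\T$-degree $\mu-1+\kappa$.

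Let $\Omega$ be the affine space of pairs $(\lambda_1,\lambda_0)$ of moving lines of $\T$-degrees $s$ and $\kappa$. For such a pair define
$$\boxed{Q=p_0^{n-1}D+p_1^n\lambda_1+p_0^n\lambda_0,}$$
$$G=x^{n-1}\Theta+\gamma\,(y^n\lambda_1+x^n\lambda_0),\qquad H=x^{n-1}P.$$
The bidegrees of $Q$, $G$ and $H$ are $(d-\mu,1)$, $(c+\kappa,n+1)$ and $(\mu,n)$. From $p_0y\equiv p_1x\pmod P$ we get
\begin{equation}\label{ident}
p_0^nG\equiv\gamma\,x^nQ\pmod P.
\end{equation}
Let $\phi$ be given by the cross product of the coefficient vectors of $P$ and $Q$.

\begin{proposition}\label{nodes}
For a general pair in $\Omega$, the map $\phi$ is a proper parametrization of degree $d$ and class $\mu$, its image is nodal, and $\lambda_1(t)$ is not a multiple of $x$ for any $t\in\P^1$.
\end{proposition}
\begin{proof}
We may work over the algebraic closure, since the $\K$-points of $\Omega$ are dense. As $p_0,p_1$ are coprime and $s\ge3$, the restriction of $Q$ to any subscheme of $\P^1$ of length at most four is a surjective affine function on $\Omega$. All the counts below rely on this.

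For a fixed $t$, it is two conditions for $\lambda_1(t)$ to be a multiple of $x$, and two conditions for $Q(t)$ to be a multiple of $P(t)$. So for a general pair neither happens at any $t$. Then $\phi$ has degree $d$, and $P,Q$ is a basis of $\kK_{*,1}$ by the Hilbert--Burch theorem.

The coefficient vector of $P$ is $(p_1,\,p_0T_1,\,-p_0T_0)$. Write a dot for the derivative with respect to a local coordinate. We record three properties of the lines $P(t)$.
\begin{enumerate}
\item[(a)] $P(t)$ and $\dot P(t)$ are independent for all $t$. Where $p_0(t)\ne0$ this is seen from the last two coordinates. At a root of $p_0$ they span $\langle x,y(t)\rangle$, because the root is simple.
\item[(b)] If $t_1\ne t_2$ and $P(t_1)$, $P(t_2)$ are proportional, then $t_1,t_2$ are roots of $p_0$. In that case the points $\{P(t_i)=\dot P(t_i)=0\}=\{x=y(t_i)=0\}$ are distinct.
\item[(c)] Each point of $\P^2$ lies on $P(t)$ for only finitely many $t$, since $p_0$ is not constant and is prime to $p_1$.
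\end{enumerate}
Let $z=\phi(t)$. Differentiating the identities $P(t)(\phi(t))=Q(t)(\phi(t))=0$ shows that $\phi$ is an immersion at $t$ unless $\dot P(t)(z)=\dot Q(t)(z)=0$, and that its tangent line is then
$$\tau(t)=\dot P(t)(z)\,Q(t)-\dot Q(t)(z)\,P(t).$$

By (a), failure of immersivity at $t$ determines $z$, and imposes the two conditions $Q(t)(z)=\dot Q(t)(z)=0$. So a general $\phi$ is an immersion.

By (c), the tuples $(t_1,t_2,t_3,z)$ with the $t_i$ distinct and $z\in P(t_i)$ form a set of dimension at most two. The equations $Q(t_i)(z)=0$ are three conditions. So a general $\phi$ has no fibre with three points.

Likewise, the tuples $(t_1,t_2,z)$ with $t_1\ne t_2$ and $z\in P(t_i)$ form a set of dimension at most two. For each of them, the equations $Q(t_i)(z)=0$ define an affine subspace of $\Omega$ of codimension two. On this subspace $\tau(t_1)$ and $\tau(t_2)$ vary independently. The line $\tau(t_i)$ can be $P(t_i)$, and it can be any line through $z$ if $\dot P(t_i)(z)\ne0$. If both $\dot P(t_i)(z)$ vanish, then $P(t_1)$ and $P(t_2)$ are different lines, by (b). In all cases, the proportionality of $\tau(t_1)$ and $\tau(t_2)$ is a further nontrivial condition. So for a general $\phi$, two branches through the same point are never tangent. It follows that $\phi$ is proper and its image is nodal.
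\end{proof}

\begin{theorem}\label{exist}
For $\phi$ as in Proposition \ref{nodes} we have $\cB(\kK)\cap\Box=\fB$, and the lines defined by \eqref{recover} are those of the given realization of $\cA$.
\end{theorem}
\begin{proof}
We have $H\in\kK$, and $G\in\kK$ by \eqref{ident}. The congruence \eqref{cong} holds with $u=1$ and
$$G^*=x^{n-1}\frac{\Theta-\Lambda P}{\gamma}+y^n\lambda_1+x^n\lambda_0,$$
where the chart $T_0=1$ is used at the zeros of $\gamma$.

We claim that $G^*(t)$ and $H(t)=x^{n-1}P(t)$ are coprime at every geometric point $t$. Modulo $x$ we have $G^*(t)\equiv y(t)^n\lambda_1(t)\ne0$. This settles the case $p_0(t)=0$, in which $P(t)$ is a multiple of $x$. Otherwise, use the congruence $p_0^nG^*\equiv x^nQ\pmod P$, which follows from \eqref{ident} because $P$ is primitive. Since $P(t)$ divides neither $x$ nor $Q(t)$, it does not divide $G^*(t)$. This proves the claim. Consequently Lemma \ref{gadget} applies, and $\cG_j$ is a subbundle of $S_j\otimes\cO$ for $n<j\le2n$.

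The bundle $\tilde J_1$ has rank three, so its exponents are the numbers in the first row of \eqref{low}. By \eqref{seq}, the exponents of $\cG_{n+1}$ are at most $\mu-M$. The same then holds for $\cG_{n+r}=S_{r-1}\cG_{n+1}$, and so $\cG_{n+r}\subset\cL_{n+r}$. For $1\le r\le n$, the quotient $\cL_{n+r}/\cG_{n+r}$ is a vector bundle with exponents at most $\mu-M$. If it were not zero, \eqref{deficit}, Proposition \ref{budget} and \eqref{chi} would give
$$M\le\chi(\cL_{n+r}(\mu-1))-\chi(\cG_{n+r}(\mu-1))\le\kappa\binom{r+1}2,$$
contrary to \eqref{numbers}. Hence $\cG_{n+r}=\cL_{n+r}$, and Lemma \ref{compare} gives $\cB(\kK)\cap\Box=\fB$. Finally, the residuations in the proof of Proposition \ref{direct} show that $\ell_a$ annihilates $\bar J_{w_a,*}$. By \eqref{same}, it satisfies \eqref{recover}.
\end{proof}

\bigskip
\section{Universality}\label{univ}
The two previous sections combine into our main result.

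\begin{theorem}\label{main}
Let $\cA$ be a simple matroid of rank three, and let $d$, $\mu$, $\Box$, $\fB$ be as in Section \ref{rigid}. For every infinite field $\K$ the following are equivalent:
\begin{enumerate}
\item $\cA$ has a realization over $\K$;
\item some parametrization over $\K$ of degree $d$ and class $\mu$ has $\cB(\kK)\cap\Box=\fB$;
\item some proper parametrization over $\K$ of a nodal curve, of degree $d$ and class $\mu$, has $\cB(\kK)\cap\Box=\fB$.
\end{enumerate}
Suppose moreover that $\K$ is algebraically closed, and let $\cR$ be the variety of realizations of $\cA$. Then the proper parametrizations as in {\rm(2)} form a locally closed set $\mathcal V\subset R_d^3$, and \eqref{recover} defines a morphism $\mathcal V\to\cR$. Near every point of $\cR$, this morphism has a section consisting of nodal curves.
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(3) is Theorem \ref{exist}, (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Theorem \ref{rigidity}.

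Properness is an open condition. The class and the dimensions of the $\kK_{i,j}$ in $\Box$ are constant on $\mathcal V$, by Theorem \ref{rigidity}. Prescribing them defines a locally closed set, over which the $\kK_{i,j}$ and the $\bar\kK_{i,j}$ form vector bundles. Inside it, $\mathcal V$ is defined by the ranks of the maps $S_1\otimes\bar\kK_{i,j-1}\to\bar\kK_{i,j}$, so it is locally closed. Each $\ell_a$ spans the kernel of a map of vector bundles of constant rank on $\mathcal V$. This gives the morphism.

To obtain a section, carry out the construction of Section \ref{nodal} at a given point of $\cR$. The added lines of $\cA^+$ can be made regular functions of the realization near that point: cut the $k$-th line with a fixed line, and join the intersection to fixed points. Keep $g_a$, $\ell_0$, $p_i$ and $\lambda_i$ fixed. Then $\Lambda$, $\Theta_i$ and $\phi$ are regular functions of the realization. The primitivity of $\Lambda$, the absence of further concurrences, and the conclusions of Proposition \ref{nodes} are open conditions. By Theorem \ref{exist} we get a section on a neighbourhood of the point.
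\end{proof}

Thus $\cR$ is locally a retract of $\mathcal V$, which is the form of Murphy's law considered in \cite{jel20}.

We now use the universality theorem of Mn\"ev and Sturmfels \cite{mne88,stu87}, in the version of \cite[Th\'eor\`eme I.14]{laf03} and \cite[Theorem 5.3]{car15}. From the equations of an affine scheme $Y$ of finite type over $\Z$ one constructs explicitly a pattern $\cA$ whose realizations, with a projective frame fixed, form an open subscheme of some $Y\times\mathbb A^N$ projecting onto $Y$. In particular, $\cA$ is realizable over an infinite field $\K$ if and only if $Y(\K)\ne\emptyset$.

Say that a multiset \emph{occurs over $\K$} if it equals $\cB(\kK)$ for a proper parametrization defined over $\K$.

\begin{theorem}\label{equations}
From a finite system of polynomial equations with integer coefficients, one can compute a finite list of multisets of bidegrees with the following property. For every infinite field $\K$, the system has a solution in $\K$ if and only if some member of the list occurs over $\K$. In that case, some member occurs for a nodal curve.
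\end{theorem}
\begin{proof}
Let $\cA$ be the pattern attached to the system. The ideal $\kK$ is obtained by eliminating $Z$ from the polynomials $X_i-u_iZ$. By the degree bound for Gr\"obner bases in \cite{dub90}, the degrees of its minimal generators are bounded by a computable function of $d$, independently of the field. Hence so is their number. List all the multisets within these bounds which meet $\Box$ in $\fB$, and whose elements of $\X$-degree one are $(\mu,1)$ and $(d-\mu,1)$. Then apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{fields}
For each prime $p$, there is a multiset which occurs for a nodal curve over $\overline{\mathbb F}_p$, and occurs in no other characteristic. For each number field $L$, there is a multiset which occurs for a nodal curve over $L$, and which occurs over a field of characteristic zero if and only if that field contains a copy of $L$.
\end{corollary}
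\begin{proof}
Apply Theorem \ref{equations} to the equation $p=0$, or to the minimal polynomial of a primitive element of $L$. Take a member of the list which occurs for a nodal curve over $\overline{\mathbb F}_p$, or over $L$. Note that $\cB(\kK)$ is unchanged by extension of the field.
\end{proof}

For example, some list of bidegrees occurs for a complex curve and for no real one.

\begin{corollary}\label{h10}
There is an algorithm deciding whether a given multiset occurs over $\Q$ if and only if there is an algorithm deciding whether a polynomial with integer coefficients has a rational zero.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{equations}. Conversely, a multiset determines $d$ through its elements of $\X$-degree one. By the degree bound used above, the triples $(u_0,u_1,u_2)$ giving that multiset are described by finitely many rank conditions. They form a computable constructible set, and the existence of a rational point on such a set is a Diophantine question over $\Q$.
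\end{proof}

The main theorem of the preprint \cite{oai26} states that no algorithm of the second kind exists. With that result, the set of values of $\cB(\kK)$ over $\Q$ is undecidable. Nothing else in this paper depends on \cite{oai26}.

\begin{corollary}\label{dominate}
Let $Y$ be a geometrically irreducible variety over $\Q$. There is a multiset $\cB$ such that the constructible set of complex parametrizations of nodal curves with $\cB(\kK)=\cB$ has an irreducible component dominating $Y_{\mathbb C}$. In particular, these components need not be unirational.
\end{corollary}
\begin{proof}
We may assume that $Y$ is affine. Let $\cA$ be the pattern attached to its equations. Then $\cR$ is irreducible and dominates $Y_{\mathbb C}$. Along a local section of $\mathcal V\to\cR$, the multiset $\cB(\kK)$ takes a constant value $\cB$ on a dense open set. The locus with this value lies in $\mathcal V$. Take a component of it containing that open set.
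\end{proof}

\begin{corollary}\label{count}
For every $k$ and all sufficiently large $d$, there is a class $\mu$ such that the nodal curves of degree $d$ and class $\mu$ over $\K$ give more than $d^k$ different multisets $\cB(\kK)$.
\end{corollary}
\begin{proof}
Take for $\cA$ the pattern of $m$ general lines, with $m$ so large that $n>k$. Write $d=(n+1)\mu+s$ with $3\le s\le n+3$, and fix $M>(2n+3)\binom{n+1}2$. For large $d$, the number of weight vectors in $M\Z^n$ satisfying \eqref{weights} and $3c\le\mu$ is at least a positive constant times $d^n$. Different vectors give different multisets $\fB$. Indeed, $c+\kappa$ is the least $\T$-degree in $\fB$, and $W_{n-r}$ is the least $\T$-degree of $\cB_n$ in $\X$-degree $r$. Now apply Theorem \ref{main}.
\end{proof}

\bigskip
\section{What about a fixed $\mu$?}\label{final}
Our curves have very large class, and $d/\mu$ grows with the size of the pattern. For the Fano plane, for instance, $n=203$ and $\mu>204^{202}$. We do not know the smallest degree in which the possible values of $\cB(\kK)$ depend on the field. Nor do we know whether universality already holds for one fixed class. It does not for $\mu\le2$, by \cite{CHW08,CD14}, so the first open case is $\mu=3$. The balanced case $\mu=\lfloor d/2\rfloor$ is also not covered, since we use Proposition \ref{budget} with $d\ge(n+1)\mu$.

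We have determined the generators only inside $\Box$. This is why Theorem \ref{equations} produces a finite list rather than a single multiset. For the same reason, our results do not address the possible values of the total number of generators, which is the subject of \cite[Problem 1]{dan15}.

\bigskip
\end{document}
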